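\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[Bipartite spanning subgraphs of infinite graphs]{On Thomassen's conjecture about bipartite spanning subgraphs of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{$k$-edge-connected} if each of its cuts has at least $k$ edges. In a finite $(2k-1)$-edge-connected graph, every maximum cut forms a $k$-edge-connected bipartite spanning subgraph. Thomassen conjectured that infinite $(2k-1)$-edge-connected graphs have such a subgraph as well.

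We disprove this conjecture for every $k\ge4$ by a countable simple graph, and we show that with parallel edges even edge-connectivity $3k-6$ does not suffice. We also verify the conjecture for $k\le2$, for graphs without infinite bonds and for rayless graphs.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems about finite graphs say that half of the edge-connectivity of a graph can be kept while some further structure is imposed. For example, a finite $2k$-edge-connected graph has $k$ edge-disjoint spanning trees, and it has a $k$-arc-connected orientation. Compactness alone does not carry such theorems over to infinite graphs, since the paths joining two given vertices may become longer and longer and vanish in the limit.

The two examples behave quite differently. Aharoni and Thomassen~\cite{AT} showed that no finite edge-connectivity guarantees even two edge-disjoint spanning trees in an infinite graph. For orientations, Thomassen~\cite{T16} proved that edge-connectivity $8k$ suffices; see \cite{AKP,AR,AMM} for the progress made since.

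This paper is about a third theorem of this kind, whose finite proof is the easiest of the three: any cut of maximum size will do. It is an observation of Thomassen, see~\cite{DF,BHKY}.

\begin{theorem}\label{thm:finite}
Every finite $(2k-1)$-edge-connected graph has a $k$-edge-connected bipartite spanning subgraph.
\end{theorem}

In the introduction of~\cite{T16}, Thomassen records the following old conjecture of his.

\begin{conjecture}\label{conj}
Every $(2k-1)$-edge-connected graph, finite or infinite, has a $k$-edge-connected bipartite spanning subgraph.
\end{conjecture}

This should not be confused with his conjecture~\cite{T89} on the vertex-connectivity of bipartite spanning subgraphs of finite graphs, which is studied in~\cite{DF,Yu,GHZ}.

Our main result is that Conjecture~\ref{conj} is false, and that the factor $2$ in it cannot be replaced by any constant smaller than $3$.

\begin{theorem}\label{thm:main}
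For every integer $k\ge4$ there exist
\begin{enumerate}
\item a countable simple $(2k-1)$-edge-connected graph, and
\item a countable $(3k-6)$-edge-connected graph, with parallel edges,
\end{enumerate}
neither of which has a $k$-edge-connected bipartite spanning subgraph.
\end{theorem}

Our treatment of finite cuts resembles the way in which Gollin and Heuer~\cite{GH} approach the Lucchesi--Younger theorem in infinite digraphs. They separate the finite cuts from the infinite ones. Finite theorems are lifted to the finite cuts by compactness, and these cuts are studied in the quotient which identifies all vertices that they fail to separate.

For Conjecture~\ref{conj} this distinction also applies. The hypothesis concerns only finite cuts, and so it depends only on the quotient. The conclusion can always be met on all finite cuts (Lemma~\ref{lem:compact}). We design a graph whose finite cuts force every admissible bipartition to carry out a computation. It arises from its quotient by splitting one vertex into infinitely many. This creates only infinite cuts, so it costs no edge-connectivity, but the new cuts allow us to build a NOR gate with infinitely many inputs. With such gates we imitate Yablo's paradox~\cite{Ya}, an infinite sequence of sentences each of which says that all later ones are false.

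Some ingredients have precedents. Boolean gates were simulated by locally maximal cuts by Sch\"affer and Yannakakis~\cite{SY}, and by majority colourings of countable digraphs by Bosek and Katan~\cite{BK}. Computing with bundles of wires and majority gates goes back to von Neumann~\cite{vN}. Our local condition on a bipartition resembles that of an unfriendly partition~\cite{AMP,SM}. There, however, a vertex of infinite degree fails as soon as only finitely many of its edges cross the bipartition, whereas we have to keep their number below the fixed integer $k$. This is the main difficulty. Each sentence must be represented by many wires, and these cannot be forced to agree. We deal with this by a gadget that confines their disagreement to one place (Corollary~\ref{cor:sorter}), in a similar spirit to the metastability-containing circuits of~\cite{FFL}.

Compactness and contraction also yield some positive results, which we collect in the next theorem. A \emph{bond} is a minimal non-empty cut, and a graph is \emph{rayless} if it contains no one-way infinite path.

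\begin{theorem}\label{thm:cases}
A $(2k-1)$-edge-connected graph $G$ has a $k$-edge-connected bipartite spanning subgraph in each of the following cases:
\begin{enumerate}
\item $k\le2$.
\item $G$ has no infinite bond.
\item $G$ is rayless.
\end{enumerate}
\end{theorem}

Hence $k=3$ is the only value for which we leave Conjecture~\ref{conj} undecided.

The paper is organised as follows. Section~\ref{sec:tools} fixes notation and provides the basic tools. In Section~\ref{sec:example} we construct a counterexample among signed graphs. Section~\ref{sec:reduce} contains two reductions, the first of which completes the proof of Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:cases} in Section~\ref{sec:cases} and close with some questions in Section~\ref{sec:questions}.

\section{Basic notions and tools}\label{sec:tools}

Our terminology follows~\cite{Di}. Graphs may have parallel edges but no loops. For a non-empty proper subset $Z$ of the vertex set, the \emph{cut} $\delta(Z)$ is the set of edges with exactly one end in $Z$. A $k$-edge-connected graph is required to have at least two vertices.

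\subsection{Signed graphs}

A \emph{signed graph} is a graph in which every edge is declared \emph{positive} or \emph{negative}. A \emph{colouring} is any map $c$ from its vertex set to $\{0,1\}$. It \emph{satisfies} a positive edge if the ends of that edge have the same colour, and a negative edge if they have different colours. If all edges are negative, then the satisfied edges form a bipartite spanning subgraph. We call a colouring \emph{$k$-good} if every vertex is incident with at least $k$ satisfied edges.

\subsection{Finite cuts and quotients}

The proof of Theorem~\ref{thm:finite} lifts to the finite cuts of any signed graph by a routine compactness argument.

\begin{lemma}\label{lem:compact}
Every signed graph has a colouring which satisfies at least half of the edges of every finite cut.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set. For a finite cut $F$, the colourings that satisfy at least half of $F$ form a closed subset of the compact space $\{0,1\}^V$. So it suffices to treat finitely many finite cuts. Let $N$ be their union, and take a colouring that satisfies as many edges of $N$ as possible. If $\delta(Z)\subseteq N$, then swapping the colours on $Z$ changes the status of precisely the edges of $\delta(Z)$. By maximality, at least half of them are satisfied.
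\end{proof}

As in \cite[Section~2]{GH}, we write $v\approx w$ if no finite cut of $G$ separates $v$ from $w$. The quotient $G/{\approx}$ arises by identifying each equivalence class to a vertex and deleting loops. If $\delta(Z)$ is finite, then $Z$ is a union of classes. This gives the following.

\begin{remark}\label{rem:quotient}
Let $K$ be a positive integer. If $G/{\approx}$ is $K$-edge-connected, then so is $G$. \qed
\end{remark}

\subsection{Circuits}\label{sub:circuits}

In this subsection and in Section~\ref{sec:example} we fix $k\ge4$ and put
\[
K:=\max\{2k-1,\,3k-6\}.
\]
Thus $K=7$ if $k=4$, and $K=3k-6$ if $k\ge5$. In both cases $K-1\le 3k-6$.

We shall build a signed graph whose vertices are a \emph{root} $r$, some \emph{variables} and some \emph{gates}. For bookkeeping, every edge is directed from its \emph{tail} to its \emph{head}. Edges are positive unless stated otherwise. Every gate will have the following property.
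\begin{equation}\tag{G}\label{G}
\text{\emph{It has finite degree, in-degree at least $K-1$ and out-degree at least $1$.}}
\end{equation}
A gate is \emph{anchored} if it receives an edge from $r$ or from a variable.

The graph is assembled from \emph{circuits}, in the Boolean sense of the word. A circuit consists of some gates and variables together with all their incident edges, and it has no directed cycle. An edge whose tail is not yet specified is an \emph{input}, and an edge whose head is not yet specified is an \emph{output}. Circuits are connected by identifying an output of one with an input of another, and the resulting edge has the sign of that input. In particular, each output is used only once.

All statements about colours in a circuit refer to an arbitrary $k$-good colouring $c$ with $c(r)=0$ of an arbitrary signed graph containing that circuit. An edge \emph{carries} the colour of its tail. It \emph{delivers} this colour if it is positive, and the other colour if it is negative. So an edge is satisfied if and only if its head has the colour it delivers. A \emph{constant $i$} is an edge with tail $r$ whose sign is chosen so that it delivers $i$.

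\begin{remark}\label{rem:force}
If a gate has $d$ outgoing edges and at most $k-1-d$ of its incoming edges deliver $1-i$, then it has colour $i$. Indeed, otherwise at most $k-1$ of its edges would be satisfied. \qed
\end{remark}

A \emph{majority gate} has one outgoing edge and three groups of $k-2$ incoming edges each, so it satisfies~\eqref{G}. By Remark~\ref{rem:force}, it has colour $i$ whenever all edges in two of the groups deliver $i$. It is an \emph{AND gate} if its third group consists of constants $0$, and an \emph{OR gate} if its third group consists of constants $1$.

A \emph{bundle} is a finite set $P$ of edges. We write $P\equiv i$ if every edge of $P$ carries $i$. The \emph{value} of a non-empty bundle $P$ is $i$ if $P\equiv i$, and it is $\frac12$ if both colours occur. A \emph{formula} is built from literals $P$ and $\neg P$, where $P$ is a non-empty bundle, by at least one application of $\wedge$ or $\vee$. Its value is computed from the values of the bundles by reading $\wedge$, $\vee$ and $\neg$ as minimum, maximum and $z\mapsto 1-z$.

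\begin{lemma}\label{lem:formula}
For every formula $\varphi$ and every $m\ge1$ there is a finite circuit of anchored gates with an output bundle $Q$ of size $m$ such that the following holds. The inputs are taken from the bundles occurring in $\varphi$, at least one from each, and $Q\equiv i$ whenever $\varphi$ has value $i\in\{0,1\}$.
\end{lemma}

\begin{proof}
By taking disjoint copies we may assume $m=1$. For $\varphi=\psi_1\wedge\psi_2$ take an AND gate, and for $\varphi=\psi_1\vee\psi_2$ take an OR gate. If $\psi_j$ is a literal $P$ or $\neg P$, then the $j$-th group consists of $k-2$ inputs from $P$, which are positive or negative respectively. Otherwise it consists of the outputs of $k-2$ disjoint copies of the circuit for $\psi_j$. By induction, a gate that belongs to a subformula of value $i\in\{0,1\}$ has colour $i$.
\end{proof}

We write $Q\leftarrow\varphi$ to say that $Q$ is the output bundle of such a circuit.

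\section{A counterexample among signed graphs}\label{sec:example}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:signed}
There is a countable $K$-edge-connected signed graph without a $k$-good colouring.
\end{theorem}

\subsection{Splitters and sorters}

Let $s,t\ge0$ with $s+t\ge1$. An \emph{$(s,t)$-splitter} is a finite circuit of gates with a non-empty input bundle $U$ and two output bundles $A$ and $B$, of sizes $s$ and $t$, such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} if $U\equiv i$, then $A\equiv i$ and $B\equiv i$; and
\item\label{S2} whatever the inputs carry, $A\equiv1$ or $B\equiv0$.
\end{enumerate}

\begin{lemma}\label{lem:splitter}
There is an $(s,t)$-splitter for all $s,t\ge0$ with $s+t\ge1$.
\end{lemma}

\begin{proof}
We use induction on $s+t$. If $s+t\le k-1$, take a single gate with $K$ inputs and $s+t$ outputs. Then \ref{S1} follows from Remark~\ref{rem:force}, and \ref{S2} holds since all outputs have the same tail. If $s=0$ or $t=0$, then \ref{S2} is vacuous, and we take $s+t$ gates with $K$ inputs and one output each.

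Now let $s,t\ge1$ and $s+t\ge k$. Take $s$ \emph{upper} gates, each receiving $k-2$ constants $1$, and $t$ \emph{lower} gates, each receiving $k-2$ constants $0$. Each of these gates has one output. The outputs of the upper gates form $A$, and those of the lower gates form $B$. We feed these gates from $2k-3$ disjoint circuits $T_1,\dots,T_{2k-3}$, whose inputs together form $U$.

Suppose first that $s+t\ge5$. Choose a sequence $g_1,\dots,g_{2k-3}$ of upper and lower gates in which every gate occurs at most twice if $k\ge5$, and at most once if $k=4$. This is possible since $2(s+t)\ge 2k$, and since $2k-3=5\le s+t$ if $k=4$. Let $T_j$ be an $(s-1,t)$-splitter if $g_j$ is upper, and an $(s,t-1)$-splitter if $g_j$ is lower. Denote its output bundles by $A_j$ and $B_j$. We lead one edge of $A_j$ into each upper gate other than $g_j$, and one edge of $B_j$ into each lower gate other than $g_j$.

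There remains the exceptional case $s+t=k=4$. Here we let $g_1,\dots,g_4$ be the four upper and lower gates and define $T_1,\dots,T_4$ as before. The circuit $T_5$ is a single gate $z$ with $K$ inputs and one edge to each of $g_1,\dots,g_4$. Its edges to the upper gates form $A_5$, and its edges to the lower gates form $B_5$.

An upper or lower gate has in-degree at least $(k-2)+(2k-5)=K-1$ if $k\ge5$, and at least $2+4=K-1$ if $k=4$. So \eqref{G} holds.

To see \ref{S2}, note that $A_j\equiv1$ or $B_j\equiv0$ for each of the $2k-3$ indices $j$. Hence at most $k-2$ indices satisfy $A_j\not\equiv1$, or at most $k-2$ indices satisfy $B_j\not\equiv0$. In the first case at most $k-2$ edges deliver $0$ to any given upper gate, so $A\equiv1$ by Remark~\ref{rem:force}. In the second case $B\equiv0$ in the same way.

To see \ref{S1}, assume that $U\equiv0$, the other case being symmetric. By induction, all outputs of the splitters $T_j$ carry $0$. In the exceptional case we also have to consider $z$. At most one edge delivers $1$ to any given lower gate, so the lower gates have colour $0$. If $z$ had colour $1$, then only its $s\le3$ edges to the upper gates could be satisfied. So $z$ has colour $0$ too. In all cases, the only edges that deliver $1$ to an upper or lower gate are constants, at most $k-2$ for each gate. By Remark~\ref{rem:force}, all these gates have colour $0$.
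\end{proof}

A \emph{sorter} is a finite circuit of gates with a non-empty input bundle $U$ and non-empty output bundles $D_1,\dots,D_\ell$ such that
\begin{itemize}
\item if $U\equiv i$, then $D_j\equiv i$ for all $j$; and
\item whatever the inputs carry, $D_j\equiv1$ or $D_{j'}\equiv0$ whenever $j<j'$.
\end{itemize}

\begin{corollary}\label{cor:sorter}
For all $\ell\ge1$ and $m_1,\dots,m_\ell\ge1$ there is a sorter whose output bundles have sizes $m_1,\dots,m_\ell$.
\end{corollary}

\begin{proof}
For $\ell=1$ take an $(m_1,0)$-splitter. For $\ell>1$ take a sorter for $m_2,\dots,m_\ell$, with $t$ inputs say, and an $(m_1,t)$-splitter with output bundles $A$ and $B$. Put $D_1:=A$ and use $B$ as the input bundle of the smaller sorter. If $D_1\not\equiv1$, then $B\equiv0$ and hence $D_j\equiv0$ for all $j>1$. The other requirements are inherited.
\end{proof}

\subsection{A NOR circuit with infinitely many inputs}

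We now make use of vertices of infinite degree. Each variable $x$ will be attached to an infinite chain of finite circuits, called stages, along which a pair of bundles is passed towards the start of the chain. We call a pair $(P,Q)$ of bundles \emph{settled} if
\[
\text{either}\quad c(x)=1\text{ and }P\equiv0,\qquad\text{or}\quad c(x)=0\text{ and }P\equiv1\text{ and }Q\equiv1 .
\]
Each stage has a control bundle. A stage which is switched on reads the colour of $x$ and passes on a settled pair. A stage which is switched off reports the colours of its neighbours of $x$.

\begin{lemma}\label{lem:stage}
Let $x$ be a variable and let $p,q\ge1$. There is a finite circuit of gates, called a \emph{stage}, with non-empty input bundles $C,P',Q'$ and output bundles $P,Q$ of sizes $p,q$, in which some gates, called \emph{probes}, receive positive edges from $x$, and for which the following statements hold.
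\begin{enumerate}
\item\label{st1} If $C\equiv1$ or $(P',Q')$ is settled, then $(P,Q)$ is settled.
\item\label{st2} Let $C\equiv0$. If $P'\equiv1$ or some probe has colour $1$, then $P\equiv1$.
\item\label{st3} Let $C\equiv0$. If $Q'\equiv0$ or some probe has colour $0$, then $Q\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stage consists of the following parts.
\begin{enumerate}[label=(\alph*)]
\item A sorter with input bundle $P'$ and output bundles $A,M,B$, in this order.
\item A sorter with input bundle $C$ and output bundles $C^+,C^-$, in this order.
\item Circuits $M^+\leftarrow M\vee C^+$ and $M^-\leftarrow M\wedge\neg C^+$.
\item The probes, whose outputs form a bundle $R$. Each probe is a majority gate with $k-2$ edges from $x$, with $k-2$ edges of $M^+$ and with $k-2$ edges of $M^-$ as its three groups.
\item Circuits
\[
P\leftarrow\bigl(A\vee(C^-\wedge\neg R)\bigr)\wedge(\neg C^-\vee\neg R),
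\qquad
Q\leftarrow(Q'\wedge B)\vee(C^-\wedge\neg R).
\]
\end{enumerate}
The sizes are determined by going through this list backwards and giving each bundle exactly as many edges as the later parts use. Lemma~\ref{lem:formula} and Corollary~\ref{cor:sorter} provide circuits of these sizes.

If $C^+\equiv1$, then $M^+\equiv1$ and $M^-\equiv0$, so two groups of each probe deliver $c(x)$. Thus
\begin{equation}\tag{$*$}\label{read}
C^+\equiv1\quad\text{implies}\quad R\equiv c(x).
\end{equation}

For \ref{st1}, suppose first that $C\equiv1$. Then $C^+\equiv1$ and $C^-\equiv1$, and $R\equiv c(x)$ by \eqref{read}. If $c(x)=1$, then $\neg C^-\vee\neg R$ has value $0$, so $P\equiv0$. If $c(x)=0$, then both formulas in (e) have value $1$. So $(P,Q)$ is settled.

Suppose next that $(P',Q')$ is settled, with no assumption on $C$. If $c(x)=1$, then $A\equiv0$. If $c(x)=0$, then $A$, $B$ and $Q'$ all have value $1$. By (b) and \eqref{read} we have $C^-\equiv0$ or $R\equiv c(x)$. For $c(x)=1$ this gives $C^-\wedge\neg R$ the value $0$, whence $P\equiv0$. For $c(x)=0$ it gives $\neg C^-\vee\neg R$ the value $1$, whence $P\equiv1$ and $Q\equiv1$. So again $(P,Q)$ is settled.

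Finally let $C\equiv0$, so that $C^+\equiv0$ and $C^-\equiv0$. Then the formulas in (e) have the same values as $A$ and $Q'\wedge B$, respectively. Moreover, if $M\equiv i$, then $M^+\equiv i$ and $M^-\equiv i$, so all probes have colour $i$. Hence a probe of colour $1$ implies $M\not\equiv0$, and so $A\equiv1$ by (a). Since $P'\equiv1$ also implies $A\equiv1$, this proves \ref{st2}. Likewise, a probe of colour $0$ implies $M\not\equiv1$, and so $B\equiv0$ by (a). This proves \ref{st3}.
\end{proof}

\begin{lemma}\label{lem:nor}
There is a countable circuit, called a \emph{NOR circuit}, with one output and with non-empty input bundles $C_1,C_2,\dots$ such that the following statements hold.
\begin{enumerate}
\item\label{nor1} If $C_m\equiv1$ for some $m$, then the output carries $0$.
\item\label{nor2} If $C_m\equiv0$ for all $m$, then the output carries $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
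Take a variable $x$ and two AND gates $t_1$ and $t_0$, the \emph{tests} of $x$. Besides its constants, $t_1$ receives $k-2$ positive edges from $x$ and a bundle $P_1$ of $k-2$ positive edges. Similarly, $t_0$ receives $k-2$ negative edges from $x$ and a bundle $Q_1$ of $k-2$ negative edges. For $m=1,2,\dots$ in turn, attach a stage for $x$ with output bundles $P_m,Q_m$, and call its input bundles $C^x_m,P_{m+1},Q_{m+1}$. The only edges at $x$ are those to its tests and its probes.

Now take $k-2$ copies of this structure, disjoint apart from $r$, and let $C_m$ be the union of their bundles $C^x_m$. Add a gate $o$ which receives the $2(k-2)$ outputs of the tests and $k-2$ constants $1$. Its single outgoing edge is the output of the circuit.

Suppose that $C_m\equiv1$ for some $m$, and consider one of the variables $x$. By Lemma~\ref{lem:stage}\ref{st1}, the pairs $(P_m,Q_m),\dots,(P_1,Q_1)$ are settled. If $c(x)=1$, then $P_1$ delivers $0$ to $t_1$, and the edges from $x$ deliver $0$ to $t_0$. If $c(x)=0$, then the edges from $x$ deliver $0$ to $t_1$, and $Q_1$ delivers $0$ to $t_0$. So all tests have colour $0$. By Remark~\ref{rem:force}, so does $o$. This proves \ref{nor1}.

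Suppose now that $C_m\equiv0$ for all $m$. We claim that every variable $x$ has a test of colour $1$. Assume that both $t_0$ and $t_1$ have colour $0$.

If $c(x)=1$, then the edges from $x$ to $t_1$ deliver $1$. So they are not satisfied, and $P_1\not\equiv1$. By Lemma~\ref{lem:stage}\ref{st2}, a probe of colour $1$ in the $m$-th stage would give $P_m\equiv1,\dots,P_1\equiv1$. Hence all probes of $x$ have colour $0$, and the only satisfied edges at $x$ are the $k-2$ edges to $t_0$.

If $c(x)=0$, then the edges from $x$ to $t_0$ deliver $1$. So they are not satisfied, and $Q_1\not\equiv0$. By Lemma~\ref{lem:stage}\ref{st3}, all probes of $x$ have colour $1$. Hence the only satisfied edges at $x$ are the $k-2$ edges to $t_1$.

Both cases contradict that $c$ is $k$-good, which proves the claim. Therefore at most $k-2$ edges deliver $0$ to $o$, and $o$ has colour $1$ by Remark~\ref{rem:force}.
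\end{proof}

\subsection{The construction}

We define a countable signed graph $\Gamma$ in levels, each of which is a finite non-empty family of NOR circuits. Level $1$ is a single NOR circuit, whose output has head $r$.

Let $n\ge2$, and suppose that the levels $1,\dots,n-1$ are defined. For $1\le i<n$ let $D_{n,i}$ be the union of the input bundles $C_{n-i}$ of all NOR circuits of level $i$. By Corollary~\ref{cor:sorter} we can add a sorter $S_n$ with output bundles $D_{n,1},\dots,D_{n,n-1}$, in this order. For every input of $S_n$ we add a new NOR circuit which has this edge as its output. These NOR circuits form level $n$.

In the end every edge has received both a tail and a head. The following two lemmas together prove Theorem~\ref{thm:signed}.

\begin{lemma}\label{lem:yablo}
The signed graph $\Gamma$ has no $k$-good colouring.
\end{lemma}

\begin{proof}
Suppose that $c$ is a $k$-good colouring. By swapping all colours we may assume that $c(r)=0$. Call a level $i$ \emph{refuted} if $D_{n,i}\equiv1$ for some $n>i$.

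We show first that every level is refuted. If level $i$ is not, then $D_{n,i+1}\equiv0$ for all $n>i+1$, because $S_n$ is a sorter. By Lemma~\ref{lem:nor}\ref{nor2}, all outputs of level $i+1$ carry $1$. These are the inputs of $S_{i+1}$, so $D_{i+1,i}\equiv1$. Thus level $i$ is refuted after all.

By Lemma~\ref{lem:nor}\ref{nor1}, it follows that the outputs of all NOR circuits carry $0$. Hence $D_{n,1}\equiv0$ for all $n\ge2$. As these bundles are non-empty, level $1$ is not refuted, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conn}
The signed graph $\Gamma$ is $K$-edge-connected.
\end{lemma}

\begin{proof}
Every stage of a variable $x$ contains an undirected $x$--$r$ path of length three, through a probe and an OR gate of the circuit for $M^+$. These paths are edge-disjoint, so $x\approx r$. As gates have finite degree, $\Gamma/{\approx}$ arises from $\Gamma$ by identifying all variables with $r$. By Remark~\ref{rem:quotient} it suffices to show that $|\delta(Z)|\ge K$ for every non-empty set $Z$ of gates for which $\delta(Z)$ is finite. Such a set contains only finitely many anchored gates.

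The gates span no directed cycle. Indeed, no NOR circuit or sorter contains one, and the edges between these circuits lead from level $n$ to $S_n$ or from $S_n$ to levels below $n$.

Every gate that is not anchored lies in a sorter. The outputs of $S_n$ lead into sorters within stages, and the outputs of those lead to anchored gates. So a directed path of gates that are not anchored meets at most two sorters, and hence it is finite.

Consequently $\Gamma[Z]$ contains no directed path that is infinite in either direction. So $Z$ contains a gate with no in-neighbour in $Z$, and also a gate with no out-neighbour in $Z$. By \eqref{G}, at least $K-1$ edges enter $Z$ and at least one edge leaves $Z$.
\end{proof}

\section{Reductions for Thomassen's conjecture}\label{sec:reduce}

In this section we relate Conjecture~\ref{conj} to signed graphs in two ways. The first reduction removes the signs from a counterexample.

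\begin{lemma}\label{lem:unsign}
Let $k\ge3$ and $K\ge2k-1$, and let $\Gamma$ be a countable $K$-edge-connected signed graph without a $k$-good colouring. Then there exist a countable simple $(2k-1)$-edge-connected graph $G_1$ and a countable $K$-edge-connected graph $G_2$, neither of which has a $k$-edge-connected bipartite spanning subgraph.
\end{lemma}

\begin{proof}
For each edge $e$ of $\Gamma$, name its ends $u$ and $v$. Attach at $u$ a connected bipartite graph $L_e$ whose other vertices are new, choose a vertex $w_e$ of $L_e$, and replace $e$ by the edge $w_ev$. We take $w_e$ from the same class of $L_e$ as $u$ if $e$ is negative, and from the other class if $e$ is positive. For $G_1$ we let $L_e$ be a copy of $K_{2k-1,2k-1}$ and choose $w_e\ne u$, so that $G_1$ is simple. For $G_2$ we let $L_e$ consist of $K$ parallel edges between $u$ and one new vertex.

A cut of $G_1$ or $G_2$ either splits some $L_e$ or corresponds to a cut of $\Gamma$. So both graphs have the required edge-connectivity.

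Suppose that one of them has a $k$-edge-connected bipartite spanning subgraph $H$, and let $c$ be a proper $2$-colouring of $H$. We claim that $c$ is proper on every $L_e$. In $G_2$ this holds because the new vertex of $L_e$ has at most one edge that does not go to $u$.

In $G_1$, let $X$ and $Y$ be the classes of $L_e$, where $u\in X$, and put $Y':=Y\setminus\{w_e\}$. Each vertex of $Y'$ has neighbourhood $X$ and differs in colour from at least $k$ of these $2k-1$ vertices. So all vertices of $Y'$ have the same colour, say $0$. Each vertex of $X\setminus\{u\}$ has at most one neighbour outside $Y'$, so it has colour $1$. If $u$ had colour $0$, then only $uw_e$ and $w_ev$ could be edges of $H$ leaving $V(L_e)\setminus\{u\}$. Since $k\ge3$, the vertex $u$ has colour $1$. Finally, if $w_e\in Y$, then all its neighbours other than $v$ have colour $1$, so it has colour $0$. This proves the claim.

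It follows that $c$ satisfies the edge $e$ of $\Gamma$ whenever $w_ev\in E(H)$. For a vertex $a$ of $\Gamma$, consider the set consisting of $a$ and the vertices of all $L_e$ attached at $a$. Its cut consists of the replacements of the edges of $\Gamma$ at $a$, and at least $k$ of these lie in $H$. So $c$ induces a $k$-good colouring of $\Gamma$, a contradiction.
\end{proof}

We now have everything we need for our main result, which we restate.

\begin{restated}
For every integer $k\ge4$ there exist a countable simple $(2k-1)$-edge-connected graph and a countable $(3k-6)$-edge-connected graph, with parallel edges, neither of which has a $k$-edge-connected bipartite spanning subgraph.
\end{restated}

\begin{proof}
Apply Lemma~\ref{lem:unsign} with $K=\max\{2k-1,3k-6\}$ to the signed graph from Theorem~\ref{thm:signed}.
\end{proof}

The second reduction serves the positive results, and it removes the requirement that the subgraph be spanning. A \emph{contraction minor} of $G$ arises from a partition of $V(G)$ into connected sets by contracting each of them and deleting loops.

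\begin{lemma}\label{lem:contract}
Let $k\ge1$ and let $G$ be a graph with at least two vertices. Suppose that every contraction minor of $G$ with at least two vertices has, for every choice of signs, a colouring that satisfies all edges of some $k$-edge-connected subgraph. Then $G$ has a $k$-edge-connected bipartite spanning subgraph.
\end{lemma}

\begin{proof}
Consider the bipartite spanning subgraphs of $G$ in which any two vertices of the same component are joined by $k$ edge-disjoint paths. They are closed under unions of chains, so by Zorn's Lemma there is a maximal one, $H$ say. It suffices to show that $H$ is connected. Suppose not, and let $c$ be a proper $2$-colouring of $H$.

Contract the vertex sets of the components of $H$. Declare a remaining edge positive if its ends in $G$ differ under $c$, and negative otherwise. By assumption, some colouring $c'$ of this signed graph satisfies all edges of a $k$-edge-connected subgraph $J$. Swapping the colours of $c$ on all components that $c'$ colours $1$ gives a proper colouring of $H+E(J)$. A cut of the new component of $H+E(J)$ either splits a component of $H$ or is a cut of $J$, so it has at least $k$ edges. By Menger's theorem, this contradicts the maximality of $H$.
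\end{proof}

\section{Special cases}\label{sec:cases}

In this section we prove Theorem~\ref{thm:cases}. For rayless graphs we need one more lemma.

\begin{lemma}\label{lem:rayless}
Let $n\ge1$. Every rayless $n$-edge-connected graph $G$ has a finite $n$-edge-connected subgraph.
\end{lemma}

\begin{proof}
We may assume that no two vertices are joined by $n$ parallel edges and that $V(G)$ is infinite. We claim that there is a finite set $S\subseteq V(G)$ such that $G-S$ has infinitely many finite components. Otherwise put $G_0:=G$ and pick any vertex $v_0$. Given a vertex $v_i$ in an infinite component $G_i$ of $G-\{v_0,\dots,v_{i-1}\}$, the graph $G_i-v_i$ has an infinite component $G_{i+1}$, which contains a neighbour $v_{i+1}$ of $v_i$. This yields a one-way infinite path, a contradiction.

Choose $n$ finite components of $G-S$ with the same neighbourhood $S'\subseteq S$, and let $J$ be the finite subgraph induced by them and $S'$. A cut of $J$ that splits $S'$ contains an edge incident with each of the $n$ components. Any other cut of $J$ has a side that avoids $S'$, and so it is a cut of $G$. Hence $J$ is $n$-edge-connected.
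\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Every contraction minor of $G$ with at least two vertices is again $(2k-1)$-edge-connected.

For (i), any spanning tree will do if $k=1$. For $k=2$ we verify the premise of Lemma~\ref{lem:contract}. In a $3$-edge-connected signed graph take three edge-disjoint paths between two vertices $u$ and $v$, and apply Lemma~\ref{lem:compact} to their union. Every cut of this union that separates $u$ from $v$ then has at least two satisfied edges. So the satisfied edges contain two edge-disjoint $u$--$v$ paths, and hence a cycle, possibly of length two. This cycle is $2$-edge-connected.

For (ii), declare all edges negative and apply Lemma~\ref{lem:compact}. Every cut of $G$ contains a bond. This bond is finite and has at least $2k-1$ edges, so at least $k$ of them are satisfied.

For (iii), note that contraction minors of rayless graphs are rayless. By Lemma~\ref{lem:rayless}, each contraction minor of $G$ with at least two vertices has a finite $(2k-1)$-edge-connected subgraph. Applying Lemma~\ref{lem:compact} to this subgraph verifies the premise of Lemma~\ref{lem:contract}.
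\end{proof}

\section{Questions about the remaining cases}\label{sec:questions}

A majority gate has degree $3k-5$, which is smaller than $2k-1$ when $k=3$. So our construction says nothing about the last case of Conjecture~\ref{conj}.

\begin{question}
Does every $5$-edge-connected graph have a $3$-edge-connected bipartite spanning subgraph?
\end{question}

For the same reason, the construction cannot give a larger factor than $3$.

\begin{question}
Does every $3k$-edge-connected graph have a $k$-edge-connected bipartite spanning subgraph?
\end{question}

Finally, Lemma~\ref{lem:nor} uses that all stages of a variable read the same vertex. Replacing that vertex by a ray with parallel edges would not preserve the argument, since the colour could change along the ray.

\begin{question}
Does Conjecture~\ref{conj} hold for locally finite graphs?
\end{question}

\end{document}
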